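\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}
\newtheorem{thm}{Theorem}

\begin{document}

\def\p{\partial}
\def\l{\lambda}
\def\z{{\mathbb Z}}
\def\q{{\mathbb Q}}
\def\qed{{\hfill$\diamondsuit$}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}
\def\step#1{\medskip\noindent{\it #1}\hspace{1mm}}

\begin{center}
{\bf Large Cyclic Covers of Non-Fibered Knots}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}. We lower the degree beyond which the cyclic covers of a non-fibered knot of genus $g$ are known to be large, from $6g-2$ to $\max(4g,5g-2)$. Degree $4g$ suffices if the Alexander polynomial has degree $2g$, and degree $3$ suffices for genus one knots in homology spheres. The bound $4g$ is sharp for surfaces missing a Seifert surface, and no bound can grow more slowly than linearly in $g$.

\vspace{10mm}
A compact orientable 3-manifold bounded by tori is {\it large} if it contains a closed essential surface, that is, a closed orientable incompressible surface of positive genus which is not boundary parallel. Otherwise it is {\it small}. Agol [A2] proved the virtual Haken conjecture, but his theorem does not say which covers contain essential surfaces. For a knot exterior, the first covers to try are the cyclic ones.

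Freedman and Freedman [FF] showed that all but finitely many cyclic covers of a non-fibered knot are large. Cooper and Long [CL] showed that every degree $m\geq 6g-2$ works, and we know of no better general bound. Masters, Menasco and Zhang [MMZ1] reached degree $3$ for a family of twist knots and degree $5$ for a family of genus two knots, and later gave a criterion for tunnel number one manifolds [MMZ2]. Y. Zhang [Z] reached degree $3$ for the pretzel knots $(p,\pm3,q)$. For related work on once-punctured tori in genus two handlebodies, see [Ts] and [V].

Following [FF] and [CL], we cut the cover along a Seifert surface and study the product regions of the result. We add two ingredients: an Euler characteristic count which reduces the problem to the case where the non-product part consists of solid tori, and a homological argument for that case.

Throughout, $K$ is a null-homologous knot of genus $g$ in a rational homology sphere $Y$, and its exterior $M$ is irreducible. Let $\Delta$ be its Alexander polynomial, $\l$ its longitude, and $\phi:\pi_1M\to\z$ the linking homomorphism. Let $M_m$ be the $m$-fold cyclic cover, with the lifted framing. For $(mp,q)=1$, the filling $M_m(p/q)$ is an $m$-fold cyclic cover of $M(mp/q)$.

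\begin{thm}\label{main}
Suppose that $K$ is not fibered. Put $m_0=4g$ if $\deg\Delta=2g$ or $g\leq3$, and $m_0=5g-2$ otherwise. Then $M_m$ is large for every $m\geq m_0$.

If $M$ is hyperbolic, the essential surface can be chosen disjoint from a lift of any given minimal genus Seifert surface. It remains incompressible in $M_m(p/q)$ for all but at most three slopes with $|p|>1$.
\end{thm}

The hypothesis $\deg\Delta=2g$ holds, for example, for all alternating knots. Theorem \ref{main} improves the degree bound of [CL] for every $g\geq2$, and Theorem \ref{one} will improve it for $g=1$. Theorems \ref{sharp} and \ref{small} limit any further improvement.

\medskip
\pf An essential torus in $M$ lifts to essential tori in every $M_m$. If $M$ is Seifert fibered, then a minimal genus Seifert surface is horizontal and $K$ is fibered. So by Thurston's theorem we may assume that $M$ is hyperbolic.

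Let $F$ be a minimal genus Seifert surface. Let $M_\infty$ be the infinite cyclic cover, with deck transformation $\tau$, and call the lifts $F_s=\tau^sF_0$ of $F$ {\it levels}. Write $X[i,k]$ for the part of $M_\infty$ between $F_i$ and $F_k$, and put $X_m=X[0,m]$ and $X=X_1$. We call $X[s-1,s]$ the $s$-th {\it block}. We shall show that
$$\mbox{if $X_m$ is a handlebody, then $m<m_0$.}\eqno(*)$$

This implies the theorem. If $X_m$ is not a handlebody, then compressing its boundary as far as possible gives a closed incompressible surface $S\subset X_m$ of positive genus. Since $F$ is incompressible, $S$ is incompressible in $M_m$. Since $\phi$ vanishes on $S$, it is not boundary parallel, and any incompressible annulus from $S$ to $\p M_m$ has slope $\l$. If such an annulus exists, then $S$ survives every filling at distance greater than one from $\l$ [CGLS, Theorem 2.4.3]. If none exists, then any two slopes along which $S$ compresses are at distance at most one [Wu], so there are at most three of them.

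A {\it product} in $X[i,k]$ will mean an embedded $Z\times I$ which contains $X[i,k]\cap\p M_\infty$ as a vertical annulus, and whose ends are connected $\pi_1$-injective subsurfaces of $F_i$ and $F_k$. By the characteristic submanifold theory [JS], [Jo], there is a product $W[i,k]\times I$, the {\it window}, into which every other product can be isotoped. It may be taken to meet each intermediate level in a copy of $W[i,k]$. Thus windows shrink as the interval grows. Put $W_j=W[0,j]$ and $W_0=F$, and let
$$N=\sup\{j\geq0:\ \chi(W_j)=\chi(F)\}.$$

\step{Step 1. If $\chi(W_j)<0$, then $j\leq 2g-2+N$.}
Since $\chi(F)=1-2g$, it is enough to show that if $j\geq1$ and $\chi(W_{j+1})=\chi(W_j)<0$, then $\chi(W_j)=\chi(F)$.

For a subsurface $Z$ of a level, let $\hat Z$ be the union of $Z$ and the annular components of its complement. Nested windows of equal Euler characteristic differ by deleting annuli. So in $F_1$ we have, up to isotopy,
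$$\hat W[0,j]=\hat W[0,j+1]=\hat W[1,j+1].$$
The last surface is the translate of $\hat W[0,j]\subset F_0$. Hence there is a single subsurface $\hat W\subset F$ from which both ends of the product $(W_j\times I)\cap X$ are obtained by deleting annuli.

Let $U$ be a regular neighborhood in $M$ of the union of this product, $\hat W$ and $\p M$. The frontier of $U$ is a union of annuli with essential cores, so it consists of tori. None is boundary parallel, because $U$ contains $\p M$ and carries a non-abelian subgroup of $\pi_1M$. Each is therefore compressible and, as it does not lie in a ball, bounds a solid torus on the side away from $U$. Any component of $F-\hat W$ would lie in such a solid torus and have non-abelian fundamental group. So $\hat W=F$, as required.

\step{Step 2. If $\p X_m$ is compressible, then $m\leq 4g-3+2N$.}
This is an outermost disk argument of the kind used in [CL]. Choose a compressing disk $D$ whose boundary crosses the annulus $X_m\cap\p M_\infty$ as few times as possible. It does cross, since $F$ is incompressible. Remove all circles of intersection with the levels. Then $D$ meets each level in arcs. These are essential in the level, since otherwise an isotopy or a boundary compression would give a compressing disk with fewer crossings.

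The arcs cut $D$ into polygons. Each polygon lies in a block, and its horizontal sides lie alternately in the bottom and the top of that block. If every polygon is a rectangle, then $\chi(W_m)<0$. Otherwise take an outermost non-rectangular polygon, say in the $t$-th block. It has at least two lower and two upper sides. All but at most one of these lie in $F_0\cup F_m$ or are joined to it by a stack of rectangles. Hence $\chi(W_{t-1})<0$ and $\chi(W_{m-t})<0$. In either case Step 1 gives the bound.

\medskip
This proves $(*)$ when $N=0$, so assume $N\geq1$. For finite $j$ with $1\leq j\leq N$, the complement of the window in $X_j$ is bounded by tori and meets the window in incompressible annuli. Since $\pi_1M_\infty$ contains no $\z^2$, its components are solid tori. Each such solid torus $Q$ meets $F_0$ in some number $k(Q)\geq1$ of annuli, and meets the window in $2k(Q)$ {\it frontier annuli}. As $W_j$ is connected,
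$$\sum_Q k(Q)\leq g.\eqno(1)$$
For $j=1$ there is at least one solid torus, because $K$ is not fibered.

\step{Step 3. If some solid torus $V\subset X$ has $k(V)\geq2$, then $\deg\Delta<2g$ and $2N\leq g$.}
The cores of two annuli of $V\cap F_0$ are independent in $H_1(F_0)$, but homologous up to sign in $X$. So $X$ is not a rational homology product, and $\deg\Delta<2g$.

Let $j\leq N$. For $0\leq s<j$, the translate $\tau^sV$ lies in a solid torus $Q_s$ of $X_j$. The window of $X_j$ is obtained from that of any one block by deleting annuli, so the frontier annuli of $\tau^sV$ extend to distinct frontier annuli of $Q_s$. Thus $k(Q_s)\geq2$. By (1) it remains to show that the $Q_s$ are distinct.

Suppose not, and let $c$ be the core of an annulus of $V\cap F_0$. Then some $\gamma\in\pi_1M$ with $\phi(\gamma)\neq0$ conjugates a non-zero power of $c$ to a power of $c$. As $M$ is hyperbolic, $\gamma$ commutes with $c$. Since $\phi(c)=0$, they generate $\z^2$, and so $c$ is freely homotopic in $M_\infty$ to a power of $\l$.

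To rule this out, split $\pi_1X$ along the frontier annuli. A loop in $F_0$ or $F_1$ which cannot be homotoped there into $W_1$ fixes no vertex of the Bass--Serre tree. A non-zero power of $\l$ fixes exactly one vertex, since it is not conjugate in $W_1$ into another boundary component. Hence a loop in $F_0$ or $F_1$ which is homotopic in $X$ to a power of $\l$ is homotopic to that power in its own level. Applying this block by block shows that $c$ is peripheral in $F$. But $c$ is non-separating, a contradiction.

\medskip
In this case Step 2 gives $m\leq4g-3+2\lfloor g/2\rfloor$, which proves $(*)$. One case remains.

\step{Step 4. If every solid torus $V\subset X$ has $k(V)=1$, and $X_m$ is a handlebody, then $m\leq4g-1$.}
The annulus $V\cap F_0$ winds $w=w(V)$ times around $V$, and $w\geq2$ by maximality of the window. Now $X$ is a rational homology product. So the rational homology of every level, with its intersection form, is identified with the $2g$-dimensional space $H=H_1(M_\infty;\q)$. Oriented arcs in a level also define classes in $H$, since $H_1(F,\p F)\cong H_1(F)$. Let $C_s\subset H$ be the span of the cores of the solid tori in the $s$-th block. These cores are non-zero in $H$, and $C_{s+1}=\tau C_s$.

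In each $V$, join the middle circle of each frontier annulus to the core by the mapping cylinder of a $w$-fold covering. Together with $W_1\times\{\frac12\}$, these form a 2-complex. Let $G_s$ be its translate in the $s$-th block. The frontier of a regular neighborhood of $G_s$ consists of surfaces $G_s^-$ and $G_s^+$, parallel to $F_{s-1}$ and $F_s$. Each is a copy of $W_1$ together with one annulus along each core.

Isotope a complete disk system $\cal D$ of $X_m$ to be transverse to the $G_s$, with as few points on the cores as possible, and then with as few circles of intersection as possible. Then ${\cal D}\cap\bigcup G_s$ is a graph. Its ends lie on $\p\cal D$, and its vertices are the points on the cores, each of valence $2w\geq4$.

This graph is a forest. Otherwise it has an innermost cycle, bounding a face. The face gives a curve in some $G_s^\pm$, which bounds a disk there by incompressibility. If the cycle has no vertices, it can be removed by an isotopy. If it has vertices, the cores of the annuli of $G_s^\pm$ cross this disk, and an outermost arc shows that some edge of the graph is parallel in $W_1$ into a frontier circle. An innermost such edge guides an isotopy removing two vertices. Both outcomes contradict minimality.

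The {\it weight} of a component of the graph is the list of its algebraic numbers of vertices on the various cores. Some component has non-zero weight, since $\cal D$ generates $H_2(X_m,\p X_m)$. Choose such a component $\Gamma\subset G_t$ which is outermost, among those of non-zero weight, in its disk $D$. The frontier of a neighborhood of $\Gamma$ in $D$ consists of {\it lower sides} in $G_t^-$ and {\it upper sides} in $G_t^+$. Each side $a$ cuts off a subdisk $D_a$ disjoint from $\Gamma$. Call $a$ {\it good} if $D_a$ has algebraic intersection zero with every core. At most one side is not good.

Call a side {\it short} if it crosses the annuli of $G_t^\pm$ exactly once. There are at least two short lower sides and two short upper sides. This is clear if $\Gamma$ has one vertex. Otherwise $\Gamma$ has two vertices which are each adjacent to only one other vertex. Each of these has three consecutive edges running to $\p D$, and so supplies a short side of each kind. In particular there are good short sides of both kinds.

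Let $a$ be a good lower side. All horizontal slices of $D_a$ below $a$ represent one class $x^-\in H$, and all slices above $a$ represent one class $x^+$. A slice crosses the annulus along a core $w$ times as often, algebraically, as $D_a$ meets that core. Therefore
$$[a]=x^--x^+,\qquad x^-\perp C_1+\dots+C_{t-1},\qquad x^+\perp C_t+\dots+C_m.\eqno(2)$$
Taking $a$ short, we see that $x^-$ is not orthogonal to $C_t$. So $C_t\not\subset C_1+\dots+C_{t-1}$. Once the increasing sequence $C_1+\dots+C_j$ repeats a term, that term is $\tau$-invariant and the sequence is constant from there on. Hence $t\leq\dim H=2g$. A good short upper side gives $m-t+1\leq2g$ in the same way. Thus $m\leq4g-1$. \qed

\medskip
In genus one the last step can be refined. The next theorem contains Theorem 1 of [MMZ1], and the largeness and filling statements of Theorem 1.1 of [Z].

\begin{thm}\label{one}
Let $K$ be a non-fibered genus one knot in an integral homology sphere. Then $M_m$ is large for every $m\geq3$. If $M$ is hyperbolic, then every filling of $M$ with slope $mp/q$, where $m\geq3$, $(mp,q)=1$ and $|p|>1$, has a Haken $m$-fold cyclic cover.
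\end{thm}

\pf As before we may assume that $M$ is hyperbolic. Suppose that $X_3$ is a handlebody. By Step 2 we have $N\geq1$, and by (1) there is one solid torus in each block, with $k=1$. So we are in Step 4, with $m=3$ and necessarily $t=2$. Let $c_s=\tau^{s-1}c_1\in H$ be the class of the annuli of the solid torus in the $s$-th block. Step 4 shows that consecutive $c_s$ are independent.

For a good lower side, (2) gives $x^+=0$, so its class lies in $c_1^\perp=\q c_1$. Likewise good upper sides have classes in $\q c_3$. Now $c_1$ and $c_2$ are primitive classes in $H_1(F_1;\z)$, and a good short lower side has intersection number $\pm1$ with $c_2$. Hence $\langle c_1,c_2\rangle=\pm1$. Similarly a good short upper side $b$ has class $\pm c_3$.

By symmetry we may assume that all lower sides are good. Let $n\neq0$ be the weight of $\Gamma$. The sum $y$ of the lower sides lies in $\q c_1$ and has $\langle y,c_2\rangle=\pm wn$, so $y=\pm wn\,c_1$. But $y$ is also the sum of the upper sides. These are disjoint arcs, and all but at most one have classes in $\q c_3$. Disjoint arcs in $F$ have intersection number $0$ or $\pm1$, so $|\langle y,b\rangle|\leq1$. Therefore $|\langle c_1,c_3\rangle|\leq\frac12$.

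Since $\tau$ preserves the intersection form, its characteristic polynomial is $u^2-\theta u+1$ for some $\theta\in\q$. Then $c_3=\theta c_2-c_1$, so $|\theta|\leq\frac12$. As $\Delta$ is a non-zero integer multiple of this polynomial, $|H_1(Y)|=|\Delta(1)|\geq\frac32$. This is a contradiction.

So for $m\geq3$ the group $\pi_1X_m$ is not free. Since $\p X_m$ has genus two and $X_m$ contains no incompressible torus, $\p X_m$ is incompressible. A parallel copy $S$ is essential in $M_m$ and is joined to $\l$ by an annulus. By [CGLS, Theorem 2.4.3] it survives in $M_m(p/q)$ when $|p|>1$. One side of $S$ is then $X_m$. The other is $F\times I$ glued to a solid torus along an incompressible annulus. Both are irreducible, so $M_m(p/q)$ is Haken. \qed

\medskip
We next show that the number $4g$ cannot be lowered in the second part of Theorem \ref{main}.

\begin{thm}\label{sharp}
For every $g\geq1$ there is a non-fibered hyperbolic knot of genus $g$ in a rational homology sphere, with $\deg\Delta=2g$, and a minimal genus Seifert surface $F$, such that $X_{4g-1}$ is a handlebody. In particular every closed essential surface in $M_{4g-1}$ meets every lift of $F$.
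\end{thm}

\pf Put $n=2g$. Take a disk with $2n$ equally spaced boundary intervals, labelled by $\z/2n$, and join each pair of opposite intervals by an untwisted band. The result $F$ has genus $g$ and one boundary component. Let $\rho$ be the rotation taking interval $i$ to interval $i+1$. Let $x_i$ be the loop, based at the center, which leaves through interval $i$, so that $x_{i+n}=x_i^{-1}$. Let $c$ be the curve $x_0$, pushed slightly towards the intervals $n+1,\dots,2n-1$. Each of $x_1,\dots,x_{n-1}$ crosses $c$ once, just before it returns to the center.

Form $X$ by attaching a solid torus $V$ to $F\times I$ along a neighborhood of $c\times\{1\}$, so that $c$ winds twice around $V$. Identify the new top surface with $F$ by a homeomorphism which is the identity away from $c$. After adjusting it by Dehn twists about $c$, we have a generator $y$ of $\pi_1V$ such that $x_0=y^{-2}$ and the top copy of $x_i$ is $x_iy$ for $1\leq i<n$. Glue the top to the bottom by $\rho^{-1}$ to get $M$. The block $X$ is a handlebody with incompressible top and bottom, so $M$ is irreducible.

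Let $x_{i,s}$ and $y_s$ denote the translates of these loops by $\tau^s$. The relations in $\pi_1M_\infty$ are
$$x_{0,s}=y_s^{-2},\qquad x_{i-1,s+1}=x_{i,s}\,y_s\quad(1\leq i<n),\qquad x_{n-1,s+1}=x_{0,s}^{-1}.$$
Eliminating the $x_{i,s}$ gives, for $m\geq n$,
$$\pi_1X_m=\langle y_0,\dots,y_{m-1}\ |\ r_0,\dots,r_{m-n-1}\rangle,\qquad r_s=y_s^2\,y_{s+1}\cdots y_{s+n-1}\,y_{s+n}^2.$$
Hence $\Delta(u)=2+u+\dots+u^{n-1}+2u^n$. Since $\Delta(1)\neq0$, $M$ is the exterior of a null-homologous knot in a rational homology sphere. The degree and leading coefficient of $\Delta$ show that this knot has genus $g$ and is not fibered.

Given $r_s=1$, the relation $r_{s+1}=1$ is equivalent to
$$y_{s+1}=y_{s+n+1}^{-2}\,y_{s+n}\,y_s^2.$$
Let $m=2n-1$. For $s=0,\dots,n-3$ these relations express $y_1,\dots,y_{n-2}$ in turn in terms of $y_0,y_n,\dots,y_{2n-2}$. The remaining relator $r_0$ then contains $y_{n-1}$ exactly once. So $\pi_1X_{4g-1}$ is free, and $X_{4g-1}$ is a handlebody.

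It remains to see that $M$ is atoroidal. An incompressible torus $T$ cannot lie in $X$, so it can be isotoped to meet $X$ in essential annuli. By [JS], each of these can be isotoped into $V$ or into the complementary product. So each curve of $T\cap F$ can be isotoped off both $c$ and $\rho^{-1}c$. These two curves meet once, so no curve of $T\cap F$ is parallel to either, and all the annuli are vertical in the product. Thus $T\cap F$ is $\rho$-invariant up to isotopy and misses every $\rho^ic$. The curves $\rho^ic$ fill $F$, so $T$ is boundary parallel. \qed

\medskip
One might hope that other surfaces would make the 3-fold cover of every non-fibered knot large, or at least give a bound independent of the genus. Our last theorem shows that this is false, and that the linear order of growth in Theorem \ref{main} is the true one.

\begin{thm}\label{small}
For every odd $m\geq1$ there is a non-fibered hyperbolic knot of genus $g=3m$ in a rational homology sphere, with $\deg\Delta=2g$, such that $M_m$ is small.
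\end{thm}

The examples are fillings of one four-punctured sphere bundle. We study surfaces by their level curves, in the manner of [FH] and [HT]. Small manifolds were obtained by filling small bundles in [A1].

\medskip
\pf Let $\Sigma$ be a sphere with four holes $P_1,Q_1,P_2,Q_2$, equally spaced in this order along the equator. Let $\iota$ be the half turn about the poles. Let $\alpha$ and $\beta$ be the great circles through the poles which cut off $\{P_1,Q_1\}$ and $\{Q_1,P_2\}$ respectively, and let $T_\alpha,T_\beta$ be the Dehn twists about them. The map $h=\iota\,T_\alpha^2T_\beta^{-1}$ is pseudo-Anosov. Its mapping torus $B$ has $b_1=2$ and two boundary tori, $\p_P$ and $\p_Q$.

Let $\psi\in H^1(B)$ be the class of the fibration. Let $\sigma\in H^1(\Sigma)$ take the value $1$ on each $P_i$ and $-1$ on each $Q_i$. The first homology of the corresponding infinite cyclic cover of $\Sigma$ is free over $\z[s^{\pm1}]$ on lifts of $\alpha$ and $\beta$, whose equivariant intersection number is $1-s$ up to a unit. A lift of $\iota$ acts as $-1$, and the twists lift to transvections. So a lift $x$ of $h$ has determinant $1$ and trace $-2-2(1-s)(1-s^{-1})$. Thus
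$$\Delta_B(x,s)=x^2+(6-2s-2s^{-1})\,x+1.$$
Extend $\sigma$ over $B$ by $\sigma(x)=0$, and put $\phi=\psi+3m\sigma$.

Each boundary torus has a basis $\mu,\ell$, where $\mu$ is a boundary curve of the fiber, with $\phi(\mu)=3m$ and $\phi(\ell)=2$. As $m$ is odd, $\phi$ is onto on both tori. Let $M$ be obtained by filling $\p_P$ along $2\mu-3m\ell$. Then $b_1(M)=1$, and $M$ is the exterior of a null-homologous knot in a rational homology sphere. The core of the filling has $\phi=\pm1$, so the gluing formula for torsion [Tu] gives $\Delta(u)=\Delta_B(u,u^{3m})$ up to a unit. This has degree $6m$ and leading coefficient $\pm2$. So the knot is not fibered, and $g\geq3m$.

For the opposite inequality, take the equatorial arcs $P_1Q_1$ and $P_2Q_2$, which miss $\alpha$. A saddle along either hemisphere turns them into the other two equatorial arcs, which miss $\beta$, and a second saddle turns them back. This gives an oriented surface in $B$ with $\chi=-2$, dual to $\sigma+k\psi$ for some $k$. Changing a hemisphere changes $k$ by one, so three consecutive values of $k$ occur. The Thurston norm of $\sigma+k\psi$ is at least its Alexander norm $2\max(1,|k|)$ [Mc], so these values are $-1,0,1$. Hence $\phi=(\sigma+\psi)+(3m-1)\sigma$ has Thurston norm at most $6m$. Take a minimizing surface with one boundary curve on each torus, and cap it off along $\p_P$. This gives $g\leq3m$.

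Since $\phi\equiv\psi$ modulo $m$, the cover $M_m$ is a filling of the mapping torus $B_m$ of $h^m$. The preimage of $\p_P$ is a single torus, and the filling slope is at distance $3$ from $\mu$. We need two facts about $B_m$.

\step{(a) $B_m$ is small.}
This is known (see [FH], [CJR] and the introduction of [A1]), and we recall the argument. Isotope a closed incompressible surface $S$ to have only saddle tangencies with the fibers [Th]. Then no level circle bounds a disk, so each saddle involves two peripheral circles and one non-peripheral circle. The isotopy class of the non-peripheral circles therefore cannot change while any are present. Since $h$ is pseudo-Anosov, some fiber contains none. Cut along this fiber. By the classification of incompressible surfaces in a product [Wa], $S$ is either boundary parallel or consists of fibers tubed together along $\p B_m$. In the second case an outermost tube joins two adjacent fibers. An essential arc from that hole to itself, times $I$, then compresses $S$.

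\step{(b) If an essential surface $S\subset B_m$ has non-empty boundary, all of it over $\p_P$, then its slope is at distance $d\leq2$ from $\mu$.}
Assume $d>0$. Make $\p S$ transverse to the fibers, put $S$ in Morse position, and lift it to $\Sigma\times{\mathbb R}$. Its boundary becomes $\nu$ lines on each of $P_1\times{\mathbb R}$ and $P_2\times{\mathbb R}$. Number each family by $\z/\nu$, following the boundary orientation of $\Sigma$.

Every arc of $S$ in a regular level is essential in $\Sigma$. Otherwise it would be homotopic in $S$ into $\p S$, giving a path in one of the lines between distinct points at the same height.

Call an arc a {\it loop} if its ends lie on the same hole. There are equally many loops at $P_1$ and at $P_2$. If there are any, then the loops at $P_1$ are parallel and enclose one of the $Q_i$, and the loops at $P_2$ are parallel and enclose the other. Define $J\in\z/\nu$ as follows.
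\begin{itemize}
\item If there are no loops, let $J=2(i+j)$, where $i,j$ are the labels at the ends of any arc.
\item Otherwise let $J$ be the sum of the four labels at the ends of one loop at $P_1$ and one loop at $P_2$.
\end{itemize}
The choices do not matter, since in passing to an adjacent arc one label goes up by one and the other goes down by one.

The pairing of the endpoints changes only at a saddle between two distinct arcs. A saddle between two loops at the same hole would create an inessential arc. So would a saddle between a loop and a non-loop, since the band then lies in a disk region and cuts off a corner. Hence every such saddle exchanges two non-loops for a loop at each hole, with the same four endpoints. If other loops are present they persist, and $J$ is unchanged. If none are, then on both sides of the saddle $J$ is the sum of these four labels. So $J$ is the same at all levels.

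The deck transformation interchanges $P_1$ and $P_2$, adding a constant $e_1$ to the labels from $P_1$ and a constant $e_2$ to those from $P_2$. It therefore adds $2(e_1+e_2)$ to $J$, so $2(e_1+e_2)=0$ in $\z/\nu$. Its square rotates the lines on $P_1\times{\mathbb R}$ by $e_1+e_2$, and this rotation has order $d$. Hence $d\leq2$.

\medskip
Now suppose that $M_m$ contains an essential sphere or a closed essential surface. Choose one meeting the filling solid torus in as few meridian disks as possible. By (a) and the irreducibility of $B_m$, there is at least one disk. The part of the surface in $B_m$ is then essential, with slope at distance $3$ from $\mu$, contrary to (b). So $M_m$ is irreducible and small. Hence $M$ is irreducible and atoroidal, and, not being fibered, it is hyperbolic. \qed

\medskip
Some questions remain open. We do not know whether degree $4g$ suffices when $g\geq4$ and $\deg\Delta<2g$; only the configuration of Step 3 is in doubt. If arbitrary closed essential surfaces are allowed, Theorems \ref{main} and \ref{small} give the order of growth of the best bound, but not its constant. Finally, the knots of Theorems \ref{sharp} and \ref{small} do not lie in $S^3$, where a better bound may hold.

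\begin{center}
{\bf References}
\end{center}

\noindent [A1] I. Agol, Small 3-manifolds of large genus, Geom. Dedicata 102 (2003) 53--64.

\noindent [A2] I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013) 1045--1087.

\noindent [CGLS] M. Culler, C. Gordon, J. Luecke and P. Shalen, Dehn surgery on knots, Ann. of Math. 125 (1987) 237--300.

\noindent [CJR] M. Culler, W. Jaco and H. Rubinstein, Incompressible surfaces in once-punctured torus bundles, Proc. London Math. Soc. 45 (1982) 385--419.

\noindent [CL] D. Cooper and D. Long, Virtually Haken Dehn-filling, J. Differential Geom. 52 (1999) 173--187.

\noindent [FF] B. Freedman and M. Freedman, Kneser--Haken finiteness for bounded 3-manifolds, locally free groups, and cyclic covers, Topology 37 (1998) 133--147.

\noindent [FH] W. Floyd and A. Hatcher, Incompressible surfaces in punctured-torus bundles, Topology Appl. 13 (1982) 263--282.

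\noindent [HT] A. Hatcher and W. Thurston, Incompressible surfaces in 2-bridge knot complements, Invent. Math. 79 (1985) 225--246.

\noindent [JS] W. Jaco and P. Shalen, Seifert fibered spaces in 3-manifolds, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\noindent [Jo] K. Johannson, Homotopy equivalences of 3-manifolds with boundaries, Lecture Notes in Math. 761, Springer, 1979.

\noindent [Mc] C. McMullen, The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology, Ann. Sci. \'Ecole Norm. Sup. 35 (2002) 153--171.

\noindent [MMZ1] J. Masters, W. Menasco and X. Zhang, Heegaard splittings and virtually Haken Dehn filling, New York J. Math. 10 (2004) 133--150.

\noindent [MMZ2] J. Masters, W. Menasco and X. Zhang, Heegaard splittings and virtually Haken Dehn filling II, New York J. Math. 15 (2009) 1--17.

\noindent [Th] W. Thurston, A norm for the homology of 3-manifolds, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

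\noindent [Ts] Y. Tsutsumi, Universal bounds for genus one Seifert surfaces for hyperbolic knots and surgeries with non-trivial JSJT-decompositions, Interdiscip. Inform. Sci. 9 (2003) 53--60.

\noindent [Tu] V. Turaev, Reidemeister torsion in knot theory, Russian Math. Surveys 41 (1986) 119--182.

\noindent [V] L. Valdez-S\'anchez, Seifert surfaces for genus one hyperbolic knots in the 3-sphere, Algebr. Geom. Topol. 19 (2019) 2151--2231.

\noindent [Wa] F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968) 56--88.

\noindent [Wu] Y.-Q. Wu, Incompressibility of surfaces in surgered 3-manifolds, Topology 31 (1992) 271--279.

\noindent [Z] Y. Zhang, Lifted Heegaard surfaces and virtually Haken manifolds, arXiv:1001.5306.

\end{document}
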